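# Facets repel: a proof by factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Shiu proved that the facets of a compatibility class of a weakly reversible mass-action system are repelling. We give a short proof that uses no estimates. The concentrations that vanish on a facet are fixed multiples of their sum $h$. Substituting this into the equations gives an identity $\dot h=h^m q$, and weak reversibility makes the polynomial $q$ positive on the interior of the facet. From this identity we also derive their persistence and global attractor theorems.

## 1. The theorem and previous work

A *reaction network* is a finite directed graph whose vertices, the *complexes*, lie in $\mathbb Z_{\ge0}^N$. Its edges $y\to y'$ are the *reactions*. It is *weakly reversible* if for every reaction $y\to y'$ there is a directed path from $y'$ to $y$. Given rate constants $\kappa_{y\to y'}>0$, the mass-action system is

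$$
\dot x=f(x)=\sum_{y\to y'}\kappa_{y\to y'}\,x^y\,(y'-y),\qquad x^y=\prod_i x_i^{y_i},\quad 0^0=1 .
$$

Let $S$ be the span of the reaction vectors $y'-y$. Fix $x^0\in\mathbb R^N_{>0}$. Its *compatibility class* is the polyhedron $P=(x^0+S)\cap\mathbb R^N_{\ge0}$, whose affine hull is $x^0+S$.

Interiors and boundaries are relative throughout, so $\operatorname{int}P$ is the set of positive points of $P$. The faces of $P$ are the sets
$$F_W=\{x\in P: x_i=0\text{ for all }i\in W\},\qquad W\subseteq\{1,\dots,N\}.$$
A *facet* is a nonempty face of dimension $\dim P-1$.

As in [1], we label a facet $F_W$ by the set $W$ of all coordinates that vanish identically on it. The remaining coordinates are positive on $\operatorname{int}F_W$, because a nonnegative affine function that vanishes at an interior point vanishes identically.

**Theorem A** (Anderson and Shiu [1, Theorem 3.2]). *Let the network be weakly reversible, let $F_W$ be a facet of $P$, and let $z\in\operatorname{int}F_W$. Then $F_W$ is repelling near $z$: there is $\delta>0$ such that $B_\delta(z)\cap\partial P\subseteq F_W$ and*
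$$\sum_{i\in W}x_if_i(x)\ge0\qquad\text{for all }x\in B_\delta(z)\cap\operatorname{int}P .$$

### Previous work

The proof in [1] finds a coordinatewise minimal complex in each connected component of the network and shows that its monomial dominates the loss terms. It is the most direct earlier proof of Theorem A that I know. Johnston and Siegel [12] placed the facet case within their theory of weakly dynamically non-emptiable sets.

Further results on persistence and global attraction are due to Anderson [3], Craciun, Nazarov and Pantea [7], Pantea [15], Gopalkrishnan, Miller and Shiu [9], Wiuf [16] and Feliu [8]. The strongest are in 2026 preprints. Craciun [5] presents a proof of the Global Attractor Conjecture. OpenAI [13, 14] presents proofs of boundedness, persistence and permanence for all weakly reversible mass-action systems. These require much longer constructions, and they concern whole trajectories rather than the pointwise inequality of Theorem A. None of them is used here.

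### What is new

The contribution is a simpler proof of Theorem A, obtained by proving the following stronger statement. For any vector $v$, whether a concentration or a complex, write
$$h(v)=\sum_{i\in W}v_i .$$

**Theorem B.** *Let the network be weakly reversible and let $F_W$ be a facet of $P$. There are constants $c_i>0$, an integer $m\ge0$ and a polynomial $q$ such that $q>0$ on $\operatorname{int}F_W$ and*
$$x_i=c_i\,h(x),\qquad f_i(x)=c_i\,h(x)^m\,q(x)\qquad(x\in P,\ i\in W).$$

Section 2 contains the entire proof of both theorems and cites no result.

## 2. The proof

**Proof of Theorem B.**

*Step 1: proportionality.* On the affine space $x^0+S$, the affine functions $h(x)$ and $x_i$, for $i\in W$, vanish on the hyperplane spanned by $F_W$ and are positive at $x^0$. They are therefore positive multiples of one another:
$$x_i=c_i\,h(x),\qquad c_i>0. \tag{1}$$
Applying (1) to $x+f(x)$ and to $x$, and subtracting, gives $f_i(x)=c_i\,h(f(x))$.

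*Step 2: substitution.* Let $\bar x$ be $x$ with $x_i$ replaced by $c_i$ for each $i\in W$. By (1), $x^y=\bar x^{\,y}\,h(x)^{h(y)}$ on $P$. Call $h(y)$ the *degree* of the complex $y$.

Some reaction changes the degree, since $h$ is not constant on $x^0+S$. Let $m$ be the least degree of a source of such a reaction. Then $h(f(x))=h(x)^m q(x)$ on $P$, where
$$
q(x)=\sum_{\substack{y\to y'\\ h(y')\ne h(y)}}\kappa_{y\to y'}\,\bigl(h(y')-h(y)\bigr)\,\bar x^{\,y}\,h(x)^{h(y)-m}. \tag{2}
$$

*Step 3: sign.* At $z\in\operatorname{int}F_W$ we have $h(z)=0$ and $\bar z>0$. So exactly the terms of (2) with $h(y)=m$ survive, and each has the sign of $h(y')-m$.

Suppose one of them had $h(y')<m$. Reactions with source of degree below $m$ preserve the degree, so no path could lead from $y'$ back to $y$. This contradicts weak reversibility. Hence $q(z)>0$. ∎

**Proof of Theorem A.** Choose $\delta$ so that $q$ and the coordinates outside $W$ are positive on $B_\delta(z)$. On $B_\delta(z)\cap\operatorname{int}P$ we then have $f_i=c_ih^mq>0$ for every $i\in W$. A point of $B_\delta(z)\cap\partial P$ has $x_i=0$ for some $i\in W$, so it lies in $F_W$ by (1). ∎

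## 3. Comparison and scope

### Why the proof is simpler

Anderson and Shiu use the codimension-one hypothesis to constrain the *reaction vectors*. Their rates remain monomials in several small variables, which must be ordered and estimated against each other. Step 1 applies the hypothesis to the *concentrations*. Only one small variable is left, and its lowest power can be factored out.

| Proof in [1] | Section 2 |
|---|---|
| Choose an adapted basis of $S$, remove constant species, and construct a conservation law to rule out mixed signs | Affine functions vanishing on the same hyperplane are proportional |
| Order the complexes coordinatewise and find a minimal one with an outgoing gain reaction | Take the least integer $m$ |
| Bound the other monomial factors above and below, separate gains from losses, and prove domination | Evaluate (2) at $z$ |
| Treat each connected component separately | Treat the whole network at once |

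For example, consider
$$2A\ \underset{\kappa_2}{\overset{\kappa_1}{\rightleftarrows}}\ 3A+B,\qquad B\ \underset{\kappa_4}{\overset{\kappa_3}{\rightleftarrows}}\ A+2B,$$
with $P=\{x_A=x_B\ge0\}$ and facet $\{0\}$. The minimal complexes $2A$ and $B$ are incomparable coordinatewise, so the original argument has to separate the two components. Substituting $x_A=x_B=h/2$ gives at once
$$\dot h=h\left(\kappa_3+\tfrac12\kappa_1h-\tfrac14\kappa_4h^2-\tfrac18\kappa_2h^3\right).$$

The ingredients have antecedents. The insight that the lowest-order reactions point inward is from [1]. The return-path argument in Step 3 is the one showing that weakly reversible networks are endotactic [7], applied in a single direction. Linear relations among concentrations are also exploited in [8, 15, 16]. What is added here is their use to obtain the exact factorization (2), which replaces the domination argument.

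### Scope

**A sharp criterion.** Steps 1 and 2 hold for every network. If no reaction with source of degree $m$ lowers the degree, then $q(z)>0$. If some such reaction does lower it, a large rate constant for that reaction makes $q(z)<0$. Thus a facet of an arbitrary network is repelling near $z$ for all rate constants if and only if no reaction with source of degree $m$ lowers the degree.

**Variable rate constants.** The function $q$ is jointly continuous in $x$ and $\kappa$. So one $\delta$ serves for all $\kappa$ in a compact set of positive vectors. Theorem A therefore also holds when the rate constants vary with time or state within such a set.

**Other kinetics.** Theorem A is stated in [1] for mass action. Remark 2 there asserts, without proof, an extension to all kinetics satisfying Assumption 2.5 of that paper. That assumption compares rates only as one concentration at a time tends to zero, and this is not enough.

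To see this, give $A+B\rightleftarrows2A+2B$ the forward rate $R_1=ab(a^3+b^3)$ and the backward rate $R_2=a^2b^2$. Both vanish on the axes and have positive partial derivatives in the open quadrant. Also $R_2/R_1\to0$ when either variable tends to zero with the other fixed. So the assumption holds. Yet on the class $a=b$ we have $\dot a=2a^5-a^4<0$ near the facet $\{0\}$.

## 4. Persistence and global attraction

This section derives the persistence and global attractor theorems of [1] from Theorem B. It is not needed for Theorem A.

We use two standard facts. Solutions with positive initial data stay positive. The $\omega$-limit set of a bounded solution is nonempty, compact and invariant in both time directions.

Let $\omega$ denote the $\omega$-limit set of the solution $x(t)$ starting at $x^0$. The *zero set* of a point is the set of indices of its vanishing coordinates. A nonempty set $W$ is *semilocking* if every reaction whose product contains a species of $W$ has a species of $W$ in its source.

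**Proposition 1** ([1, Corollary 3.3]). *Let the network be weakly reversible and let $x(t)$ be bounded. If $\omega$ meets a facet $F_W$, then it meets $\partial F_W$.*

*Proof.* The function $h(x(t))$ is positive and has infimum $0$. For large $n$, let $t_n$ be the first time at which it equals $1/n$. Then $t_n\to\infty$. The derivative $h^mq$ is nonpositive at time $t_n$, so $q(x(t_n))\le0$. Any limit point $z$ of the sequence $x(t_n)$ lies in $\omega\cap F_W$ and satisfies $q(z)\le0$. By Theorem B, $z\notin\operatorname{int}F_W$. ∎

**Lemma 2.** *Let the network be weakly reversible and let $x(t)$ be bounded. Suppose that $\omega$ meets $\partial P$, and choose $z\in\omega$ whose zero set $W$ is maximal under inclusion. Then $W$ is semilocking, and the nonempty face $F_W$ is not a facet.*

The first assertion is due to [2, 4]. We include its proof.

*Proof.* The solution through $z$ stays in $\omega\subseteq P$ for all real times. For $i\in W$ its $i$th coordinate has a minimum at $z$, so $f_i(z)=0$. Since $z^yy_i=0$ for every complex $y$, this reads
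$$0=\sum_{y\to y'}\kappa_{y\to y'}\,z^y\,y_i' .$$
Thus $y_i'>0$ forces $z^y=0$, which means that $y$ contains a species of $W$. So $W$ is semilocking.

Points of $P$ with zero set exactly $W$ lie in $\operatorname{int}F_W$. By maximality of $W$, the set $\omega$ therefore misses $\partial F_W$. By Proposition 1, $F_W$ is not a facet. ∎

The persistence theorem is an immediate consequence of Lemma 2.

**Theorem C** ([1, Theorem 3.4]). *Let the network be weakly reversible, and suppose that $F_W$ is a facet or empty for every semilocking set $W$. Then no bounded solution starting in $\operatorname{int}P$ has an $\omega$-limit point on $\partial P$.* ∎

A system is *complex-balanced* if, at some positive point, the total rate of the reactions entering each complex equals the total rate of those leaving it. We use the following classical theorem of Horn and Jackson [10, 11], as [1] does.

> A complex-balanced system is weakly reversible. Each class $P$ contains exactly one positive equilibrium $x^*$, and the function
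> $$V(x)=\sum_i\Bigl(x_i\log\frac{x_i}{x_i^*}-x_i+x_i^*\Bigr)$$
> satisfies $\nabla V\cdot f<0$ on $\operatorname{int}P\setminus\{x^*\}$.

**Theorem D** ([1, Theorem 4.6 and Corollary 4.7]). *Let the system be complex-balanced, and assume one of the following:*

*(a) $F_W$ is a facet, a vertex or empty for every semilocking set $W$;*

*(b) every equilibrium in $\partial P$ is a vertex or an interior point of a facet.*

*Then every solution starting in $\operatorname{int}P$ converges to $x^*$. In particular, this holds whenever $\dim P\le2$.*

*Proof.* The function $V$ is convex and continuous on $\mathbb R^N_{\ge0}$, with compact sublevel sets. Hence $x(t)$ is bounded, $V(x(t))$ decreases to a limit $V_\infty$, and $V=V_\infty$ on $\omega$. If $\omega\subseteq\operatorname{int}P$, invariance gives $\nabla V\cdot f=0$ on $\omega$, so $\omega=\{x^*\}$ and we are done. Otherwise take $z$ and $W$ from Lemma 2. We derive a contradiction.

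*The face $F_W$ is a vertex.* Under (a), this follows from Lemma 2.

Assume (b). Since $W$ is semilocking and the network is weakly reversible, the complexes containing no species of $W$ make up a union of connected components. These components form a complex-balanced system in the species outside $W$. That system has a positive equilibrium in the class of $(z_j)_{j\notin W}$. Extend this equilibrium by zeros to a point $z'\in P$. (If the subsystem has no reactions, take $z'=z$.)

All other reactions have rate zero at $z'$, so $z'$ is an equilibrium in $\operatorname{int}F_W$. Distinct faces have disjoint interiors, so by (b) the face $F_W$ is a facet or a vertex. Lemma 2 excludes a facet.

*A vertex is impossible.* This fact is due to [2, 6], and we again include a proof. Since $F_W=\{z\}$, the map $v\mapsto(v_i)_{i\in W}$ is injective on $S$: a nonzero $v$ in its kernel would give $z+\varepsilon v\in F_W$ for small $\varepsilon$. Hence $\|x-z\|\le C\,h(x)$ on $P$ for some constant $C$. For $x\in\operatorname{int}P$, convexity gives
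$$
V(z)-V(x)\ \ge\ \nabla V(x)\cdot(z-x)=\sum_{i\in W}x_i\log\frac{x_i^*}{x_i}+\sum_{j\notin W}(z_j-x_j)\log\frac{x_j}{x_j^*}.
$$
Divide by $h(x)$ and let $x\to z$. The first sum then tends to $+\infty$, while the second stays bounded. So $V(x)<V(z)=V_\infty$ for all $x\in\operatorname{int}P$ near $z$. Since $z\in\omega$, this contradicts $V(x(t))\ge V_\infty$.

Finally, if $\dim P\le2$, every nonempty proper face is a facet or a vertex, so (a) holds. ∎
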